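# Completeness of Symmetric Invariant Manifolds in Many-Body Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point symmetries produce invariant manifolds in systems of identical particles. We prove the converse in three dimensions. Two states of non-coinciding particles can be connected by means of central two-body forces exactly when they have the same symmetry group and the same angular momentum. For any single short-range force, every linear invariant manifold that contains a collision-free configuration is a symmetry manifold. We also list all interaction-independent motions that Zickendraht's collective coordinates describe exactly. The converse fails in four dimensions.

## INTRODUCTION

Identical particles that start in a symmetric arrangement retain it, whatever central forces act between them. Papenbrock and Seligman based a description of collective motion on this fact [1, 2]. They constructed Cartesian coordinates adapted to the resulting invariant manifolds and, with Weidenmüller, found strong revivals of wave packets on one of them [3]. They also compared their coordinates with those of Zickendraht [4], giving examples and two necessary conditions for agreement. They noted that motion in Zickendraht's coordinates alone need not obviously lie on one of their manifolds. It thus remained open whether symmetry is the only source of such exact decoupling.

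The answer is known for much larger classes of dynamics. If all invariant Hamiltonians are admitted, including momentum-dependent $N$-body terms, the smallest common invariant sets are the components of the sets of fixed isotropy group and momentum map [5]. Generic equivariant vector fields obey a similar controllability theorem, whose authors raise the case of pair interactions [6]. Restricting the couplings can create invariant subspaces that no symmetry explains, as happens in networks [7]. For central pair forces, a static converse is due to Leech, who classified the configurations on a sphere that are in equilibrium under every force law [8]. His result fails in high dimensions [9].

Here we prove the dynamical converse for central pair forces, for every particle number and on the whole phase space of non-coinciding particles. Part of the argument uses local frames and turns to Leech's list when no frame exists. Dym, Amir, Dang and Morris use the same dichotomy to distinguish point clouds by neural networks [10].

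We first state the main theorem and introduce an algebra of admissible kicks. We determine this algebra for particles in a mean field and then for self-bound systems, and complete the proof. Next we treat a single fixed force and Zickendraht's coordinates. A counterexample and a summary close the paper.

## INVARIANT MANIFOLDS AND ADMISSIBLE KICKS

Take $N\ge2$ particles of unit mass in $\mathbb R^3$ with

$$H=\tfrac12\sum_i|p_i|^2+\sum_i u(\rho_i)+\sum_{i<j}v(s_{ij}),\qquad \rho_i=|r_i|^2,\quad s_{ij}=|r_i-r_j|^2. \tag{1}$$

We distinguish two settings.

- **(A)** Both $u$ and $v$ are arbitrary polynomials. We put $W=\mathbb R^N$.
- **(B)** Only $v$ is present, and the center of mass rests at the origin. We let $W\subset\mathbb R^N$ be the vectors with zero sum.

A state is a pair $z=(q,p)$ of $N\times3$ matrices with rows $r_i,p_i$ and columns in $W$. Write $x_i=(r_i,p_i)$, a $3\times2$ matrix. The state is *regular* if the $x_i$ are distinct. Its symmetry group $\mathcal H(z)$ consists of all $(g,\pi)\in O(3)\times S_N$ with $gx_i=x_{\pi(i)}$ for every $i$. Its angular momentum is $J(z)$. The *orbit* of $z$ is the set reached by concatenating pieces of trajectories of the Hamiltonians (1), in either time direction.

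**Theorem 1.** *In both settings, two regular states lie on the same orbit if and only if they have the same $\mathcal H$ and the same $J$.*

Every set of regular states that is invariant for all interactions is therefore a union of symmetry manifolds cut by angular momentum. Planar motion is included, since it is the case in which $\mathcal H$ contains a pure reflection. Necessity in Theorem 1 is clear, and we prove sufficiency.

Fix an orbit $O$ of regular states. By the Nagano–Sussmann theorem [11], it is a connected immersed analytic manifold whose tangent spaces are spanned by Lie brackets of the Hamiltonian fields. We call $z\in O$ *generic* if none of the finitely many polynomials considered below vanishes at $z$ unless it vanishes on $O$.

Particles with identical functions $\rho_i$ on $O$ form a *shell* $\alpha$, with diagonal projector $E_\alpha$. Pairs with identical functions $s_{ij}$ form a *color* $c$, with Laplacian $\Delta_c=\sum_{\{i,j\}\in c}(e_i-e_j)(e_i-e_j)^T$.

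Let $\mathcal J$ be the space of symmetric operators $a$ on $W$ for which the kick field $(0,aq)$ is tangent to $O$. By analyticity it suffices to test this at generic points. There we may prescribe $v'$ independently on each color. Hence $\Delta_c\in\mathcal J$, and in setting (A) also $E_\alpha\in\mathcal J$. In particular $1\in\mathcal J$.

The double bracket of two kicks with the free flow is the kick by $ab+ba$, up to sign. This is the symmetric product of Lewis and Murray [12]. Thus $\mathcal J$ is a Jordan algebra, and it is also closed under $abc+cba$. Bracketing a kick twice with the free flow gives a multiple of $(ap,0)$.

Let $\mathcal K$ be the group generated by the shears $(q,p)\mapsto(q,p+aq)$ and $(q,p)\mapsto(q+ap,p)$ with $a\in\mathcal J$, and put $\Omega=\mathcal Kz$. The orbit $O$ contains a neighborhood of $z$ in $\Omega$, so polynomial identities on $O$ hold on $\Omega$. All forces on $\Omega$ then have the form $aq$ with $a\in\mathcal J$, and $O$ is open in $\Omega$. Since $q+\tau(p+aq)$ is the position part of a point of $\Omega$, we obtain:

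$$\text{A quadratic form in }q\text{ that vanishes on }O\text{ vanishes on }\mathbb Rp+\mathcal Jq,\text{ for each }(q,p)\in\Omega. \tag{2}$$

Let $\mathcal S_{\mathcal H}$ denote the symmetric operators on $W$ that commute with the permutations in $\mathcal H$. The next two sections prove the following.

**Proposition.** *In both settings, $\mathcal H$ is transitive on each shell and $\mathcal S_{\mathcal H}\subset\mathcal J$.*

## PARTICLES IN A MEAN FIELD

We work in setting (A), at a generic state $z$. Pairs with the same color and the same two shells form a *type* $t$, with adjacency matrix $A_t$.

**Lemma 1.** *Each $A_t$ lies in $\mathcal J$. The number $d_t(i)$ of pairs of type $t$ at particle $i$ depends only on the shell of $i$.*

*Proof.* For a type joining shells $\alpha\ne\beta$ we have $A_t=-E_\alpha\Delta_cE_\beta-E_\beta\Delta_cE_\alpha\in\mathcal J$. By (2), the quantity $(A_tq)_i\cdot r_i=d_t(i)\,r_i\cdot r_j$ is constant on $\alpha$. This fixes $d_t(i)$ unless $r_i\cdot r_j=0$. At most one type between $\alpha$ and $\beta$ has that property, and its degree follows by subtraction.

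For a type within $\alpha$, the quantity
$$(E_\alpha\Delta_cE_\alpha q)_i\cdot r_i=\tfrac12d_t(i)s_{ij}+d'\rho_i$$
is constant on $\alpha$. Here $d'$ counts the pairs of color $c$ leading from $i$ to other shells, and is already known to be constant. Since $s_{ij}\ne0$, the degree $d_t$ is constant. Finally $A_t=(d_t+d')E_\alpha-E_\alpha\Delta_cE_\alpha$. ∎

By (2), $x_i^Tx_i$ is constant on each shell. We call its rank the *rank of the shell*.

Let $L$ be the span of all positions occurring in $\Omega$. It contains $p$, is invariant under $\mathcal J$, and is fixed by $\mathcal H$. In a shell of rank one, $r_j$ and $p_j$ are parallel throughout $\Omega$. The shears respect this, so $(aq)_j\parallel r_j$ and $(ap)_j\parallel p_j$. The line $\ell_j$ through $r_j$ is thus locally constant on $\Omega$, and $f_j\in\ell_j$ for all $f\in L$.

We will establish three facts.

1. $\mathcal H$ is transitive on each shell.
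2. Each type meeting a shell of rank two is a single $\mathcal H$-orbit of pairs.
3. The stabilizer of a particle $j$ in a shell of rank one fixes only $\ell_j$.

They imply the Proposition. Write $a\in\mathcal S_{\mathcal H}$ as $a'+a''$, where $a''$ keeps the entries between particles of rank one. A shell of rank zero is a single particle, so by (1) and (2) of this list, $a'$ is a combination of the $E_\alpha$ and $A_t$. By the first and third facts, $a''q$ is a combination of the $E_\alpha q$. Hence $aq\in\mathcal Jq$ at generic points, and $a\in\mathcal J$.

*Suppose that some shell $\alpha$ has rank two.* Multiply all $x_j$ on the right by one matrix so that $x_i^Tx_i=1$ for $i\in\alpha$. Complete $x_i$ by a unit normal $n_i$ to an orthogonal matrix $g_i$. In this frame, particle $j$ is described by the $2\times2$ block $M=x_i^Tx_j$ and the row $\omega=n_i^Tx_j$. They satisfy
$$M^TM+\omega^T\omega=x_j^Tx_j,$$
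so $M$ and the shell of $j$ determine $\omega$ up to sign.

If $j$ lies in another shell, the type of $\{i,j\}$ determines $M$, because the two shells can be sheared independently. If $j\in\alpha$, the type determines the symmetric part of $M$, by (2). The largest singular value of $M$ is then $1$, and it equals
$$\tfrac12\sqrt{(M_{11}+M_{22})^2+(M_{12}-M_{21})^2}+\tfrac12\sqrt{(M_{11}-M_{22})^2+(M_{12}+M_{21})^2}.$$
So $M$ is determined up to transposition.

The neighbors of $i$ of type $t$ therefore form a subset of a list that does not depend on $i$. The list is $(M,\pm\omega)$, supplemented by $(M^T,\pm\omega^*)$ if $t$ lies within $\alpha$ and $M\ne M^T$.

Such a subset is determined by its size and its sum. For the short list this is evident. For the long list, size and sum first tell us how often $M$ and $M^T$ occur. The rows $\omega,\omega^*$ have equal length. If they are parallel, $M$ is normal and not symmetric, hence a rotation, and both rows vanish. Otherwise they are independent, and the sum fixes the signs.

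The size is $d_t$, and the sum is $((A_tq)_i,(A_tp)_i)$. Put $q_\tau=q+\tau p$ and apply (2) at $(q_\tau,p)$. The scalar products of the vectors $(A_tq_\tau)_i$ with each other and with $r_i,p_i$ do not depend on $i\in\alpha$. Their in-plane frame components therefore agree. Their normal components
$$\eta_i(\tau)=\big(n_i\cdot(A_tq_\tau)_i\big)_t$$
satisfy $\eta_i(\tau)=\pm\eta_{i'}(\tau)$. As $\eta_i$ is affine in $\tau$, one sign works for all $\tau$, and we orient $n_{i'}$ to make it positive.

The whole state now looks the same in both frames. Thus $g_{i'}g_i^T$ is a symmetry taking $i$ to $i'$. If $\eta_i\equiv0$, both orientations work, and the reflection $\sigma_i$ in the plane of $x_i$ is a symmetry as well.

Consider two pairs of one type meeting $\alpha$. Reversing one pair if necessary and applying a symmetry, we may write them as $\{i,j\}$ and $\{i,j'\}$ with $x_i^Tx_j=x_i^Tx_{j'}$. If $j\neq j'$, then $x_{j'}=\sigma_ix_j$. By genericity $p_i\cdot(r_j-r_{j'})=0$ on $\Omega$, and kicks give $(A_tq)_i\cdot(r_j-r_{j'})=0$ there for every $t$. Evaluation at $q_\tau$ yields $\eta_i\equiv0$. So $\sigma_i$ is a symmetry, and it exchanges the two pairs. This proves the second fact. The first follows from it and Lemma 1.

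For the third, suppose the stabilizer of $j$ fixes a vector $w\ne0$ orthogonal to $\ell_j$. Let $i\in\alpha$, and let $t$ be the type of $\{i,j\}$. The stabilizer is transitive on the neighbors of $j$ of this type. Hence
$$w\cdot f_i=w\cdot(A_tf)_j/d_t(j)=0\qquad(f\in L).$$
So $w\parallel n_i$ and $\eta_i\equiv0$. Then $\sigma_i$ is a symmetry that fixes particle $j$ and reverses $w$, a contradiction.

*Suppose that no shell has rank two.* Then $p_i$ is a multiple of $r_i$, with a factor depending only on the shell. The directions of the particles satisfy the hypothesis of the following lemma, which supplies the remaining facts. Related colored configurations are analyzed by computer in [10].

**Lemma 2.** *Let $S_1,\dots,S_k$ be finite nonempty subsets of the unit sphere. Suppose that the points of $S_\beta$ at a given angle from $e\in S_\alpha$ always have a sum parallel to $e$, and that their number does not depend on the choice of $e$ in $S_\alpha$. Then the group preserving all $S_\alpha$ is transitive on each, and the stabilizer of $e$ fixes only the multiples of $e$.*

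*Proof.* Each $S_\alpha$ is balanced in Leech's sense. By his theorem [8], it is one of the following:

- a point or an antipodal pair;
- a regular polygon on a great circle, with or without its poles;
- a union of some of the vertex, edge-midpoint and face-center sets of a regular solid.

Comparing nearest neighbors leaves a point, a pair, a polygon, or a *polyhedral* set. The latter are the five regular solids, the cuboctahedron and the icosidodecahedron.

If one set is a point, all sets are single points on the same line, and the claim holds. If one set is a pair, every set lies on its line or in the perpendicular plane. If all are pairs, the group $D_{2h}$ proves the claim.

Suppose one set is an $n$-gon with $n\ge3$. Looking at nearest points shows that each set is the pair of poles, or consists only of vertices, or only of edge midpoints. In the last two cases it is an $n'$-gon with $n'\mid n$. Exchanging roles gives $n\mid n'$. The group $D_{nh}$ proves the claim.

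Otherwise all sets are polyhedral. Choose one, $S$, whose symmetry group $\Gamma$ has the smallest order. A point $e$ of another set has one, two, or more nearest points in $S$. Accordingly it is a vertex, an edge midpoint, or a face center. Edge midpoints of the cuboctahedron and icosidodecahedron are excluded, since their next-nearest vertex is unique and not parallel to $e$.

So $e$ lies on a rotation axis of $\Gamma$, and the number of nearest points identifies its $\Gamma$-orbit. Each set thus lies in one such orbit. It cannot be a proper subset. By the minimality of $\Gamma$, the only candidates are:

- a tetrahedron in an octahedron;
- an octahedron in a cube or cuboctahedron, or a cube in a cuboctahedron;
- an icosahedron in a dodecahedron, or either of these in an icosidodecahedron.

In each case the required mutual angles are not available. Hence $\Gamma$ proves the claim. ∎

## SELF-BOUND SYSTEMS

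In setting (B) the shell projectors are not given, and we must recover them from pair forces. Let $P$ be the orthogonal projector onto $W$. For a symmetric operator $G$ on $W$, put
$$\rho_i(G)=G_{ii},\qquad s_{ij}(G)=G_{ii}+G_{jj}-2G_{ij},\qquad D(G)=P\,\mathrm{diag}(\rho(G))\,P.$$
Direct expansion gives, on $W$,

$$\sum_{i<j}s_{ij}(G)(e_i-e_j)(e_i-e_j)^T=N\,D(G)+2G+\operatorname{tr}G. \tag{3}$$

We begin with motion of constant shape.

**Lemma 3.** *Let $\xi_1,\dots,\xi_N\in\mathbb R^3$ be distinct. For each squared distance $s$ among them, let $\Delta_s$ be the Laplacian of the pairs at that distance. If $\Delta_s\xi=\lambda_s\xi$ for all $s$, then all nonzero $\xi_i$ have the same length.*

*Proof.* Every $\lambda_s$ is positive, and the centroid is the origin. We use three consequences of the hypothesis.

- (a) Every distance occurs at every nonzero point. Such a point is an end of a diameter, hence a vertex of the convex hull.
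- (b) The points at a given distance from $\xi_i$ have a sum parallel to $\xi_i$.
- (c) By (3), $(N\rho_i+2Q-\lambda)\xi_i=w$, where $\rho_i=|\xi_i|^2$, $Q=\xi^T\xi$, and $\lambda,w$ do not depend on $i$.

Diagonalize $Q$ on the span of the points so that $w$ has at most one nonzero component in each eigenspace. Then $N(\rho_i-\mu_k)\xi_{ik}=w_k$. If $w_k=0$, coordinate $k$ vanishes off the level $\rho=\mu_k$. If $w_k\ne0$, it is a nowhere vanishing function of the level. Let $b$ be the number of coordinates with $w_k\neq0$. Their $\mu_k$ are distinct.

Assume that there are two nonzero levels. The points do not form a regular simplex, so there are at least two distances. If there are exactly two, let $d_i$ count the points at the shorter distance from $\xi_i$. The identity $\sum_js_{ij}=N\rho_i+\operatorname{tr}Q$ shows that $d_i$ determines the level.

*Case $b=0$.* The nonzero points lie in eigenspaces of $Q$, at different radii in different eigenspaces. If these are all lines, the longest antipodal distance violates (a). Otherwise there is a pair at radius $h$ and a centered ring of $n\ge3$ points at radius $R\ne h$. By (c), $(N+4)h^2=(N+n)R^2$. For $n\ge4$ this gives $h>R$. For $n=3$ the ring is equilateral and $h^2\ge8R^2/9$. In both cases $2h$ exceeds every distance at a ring point, against (a).

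*Case $b\ge2$.* At most one level has more than one point, and it is a mirror pair, which requires $b=2$. The other levels solve $\rho=\sum_kw_k^2/[N(\rho-\mu_k)]^2$, an equation of degree $2b+1$. So there are at least $N-1$ levels, and at most seven for $b=3$ or six for $b=2$.

By Cauchy's determinant, the projections of any $b$ levels onto these $b$ coordinates are independent. Seen from a one-point level, each distance therefore involves at least $b$ other levels, by (b). Hence there are exactly two distances. But then $1\le d_i\le N-2$, which allows only $N-2$ levels.

*Case $b=1$.* At most two points lie on the distinguished axis, by (a). There must be off-axis points, and they form one level or two pairs at different levels.

With one off-axis level, an axial point sees that level at a single distance. By (a) there are two axial points, both at the same distance from it. The level then lies midway between them. Centering makes its height zero, which is impossible.

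With two pairs, $N\le6$ and no other point is parallel to an off-axis point. By (b) there are exactly two distances, with $2\le d_i\le N-3$ off the axis. This forces $N=6$, with $d_i=2,3$ on the pairs and $d_i=1,4$ on the axis. By (b), the distance between the axial points must be both the shorter and the longer one, a contradiction. ∎

Let $\mathcal G$ be the span of the matrices $qq^T$ on $O$. By (2) it is invariant under $G\mapsto aGa$ and under $L_aG=aG+Ga$, for $a\in\mathcal J$. For $G\in\mathcal G$, the function $s_{ij}(G)$ is constant on colors, so the operator (3) lies in $\mathcal J$.

**Lemma 4.** $\mathcal G\subset\mathcal J$. *Consequently $D(G)\in\mathcal J$ for all $G\in\mathcal G$.*

*Proof.* We use standard facts on Jordan algebras of symmetric matrices [13]. They are sums of simple ideals with orthogonal supports, and every ideal has a unit. A simple algebra containing the identity and a matrix of rank one is a full algebra $\mathrm{Sym}(r)$. Every unital representation of $\mathrm{Sym}(r)$ by symmetric matrices is a multiple of the defining one.

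The orthogonal projection onto $\mathcal J$ for the trace form commutes with each $L_a$. It is injective on $\mathcal G$, because $\operatorname{tr}(G\Delta_c)=0$ for all $c$ forces all $s_{ij}(G)=0$. Its image is an ideal. Let $\Theta\in\mathcal G$ project to the unit of this ideal. Then
$$(L_a^2-2L_{a^2})\Theta=-[a,[a,\Theta]]$$
projects to zero, and so vanishes. Since $a$ is symmetric, $[a,\Theta]=0$. Injectivity now gives $\mathcal G=\Theta\mathcal J$.

The projector onto $\ker\Theta$ annihilates every $q$, so it is a central element of $\mathcal J$. It suffices to show that $\Theta$ is scalar on the support $X$ of each simple ideal on which it is invertible.

Suppose it is not. On $X$, a generic $qq^T$ equals $\Theta a$ with $a\ne0$, and has rank at most three. The ideal acts faithfully on each eigenspace of $\Theta$ in $X$, so $a$ has rank one on one of them. Therefore
$$X=\mathbb R^r\otimes\mathbb R^m,\qquad \Theta|_X=1\otimes\mathrm{diag}(\kappa_1,\dots,\kappa_m),\qquad m\in\{2,3\},$$
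with $\mathcal J$ acting as $\mathrm{Sym}(r)\otimes1$. The $\kappa_k$ have a common sign, which we take positive. We number them so that $\kappa_1$ differs from the others.

Let $t_{ik}\in\mathbb R^r$ be the $i$th row of the isometry from $\mathbb R^r$ onto the $k$th copy. For $G=\Theta\phi\phi^T$ with $\phi\in\mathbb R^r$, we have $\rho_i=\sum_k\kappa_k(t_{ik}\cdot\phi)^2$. Since (3) lies in $\mathcal J$, there is a symmetric matrix $\Phi(\phi)$ with

$$\big(N\rho_i+2\kappa_k\phi\phi^T-\Phi\big)t_{ik}=w_k:=\sum_j\rho_jt_{jk}. \tag{4}$$

*Case $r\ge2$.* If $\rho(\Theta a)$ is constant for some $a\in\mathrm{Sym}(r)$, then (3) puts $\Theta a$ in $\mathcal J$, which forces $a=0$. So the vectors $P\rho(\Theta a)$ fill a space of dimension $r(r+1)/2>r$. In particular the $\rho_i$, regarded as points in the space of quadratic forms, are not collinear.

By (3), the projector $R$ onto the $k$th copy commutes with every $D(\Theta a)$. In components,
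$$(R\rho)_i-(R\rho)_j=-NR_{ij}(\rho_i-\rho_j).$$
The factors on the three sides of a nondegenerate triangle must agree. Thus $R\rho=\gamma P\rho$ for one constant $\gamma$. As $R$ has rank $r$, we get $\gamma=0$, and hence all $w_k=0$.

Pairing the equations (4) for $(i,1)$ and $(j,k)$, with $k\ne1$, gives

$$N(\rho_i-\rho_j)\,t_{i1}\cdot t_{jk}+2(\kappa_1-\kappa_k)(\phi\cdot t_{i1})(\phi\cdot t_{jk})=0. \tag{5}$$

For $j=i$ this shows that $t_{i1}\ne0$ implies $t_{ik}=0$. Choose $t_{j2}\ne0$, and choose $t_{i1}$ not parallel to it. Take $\phi$ orthogonal to $t_{i1}$ but not to $t_{j2}$. Then $\rho_i=0<\rho_j$, so (5) gives $t_{i1}\cdot t_{j2}=0$. But then the second term of (5) vanishes for all $\phi$, which is absurd.

*Case $r=1$.* Write $\Theta|_X=\xi\xi^T$ for a configuration $\xi$ spanning $\mathbb R^m$. Its distances are constant on colors, and $\Delta_c\xi=\lambda_c\xi$. We show that all nonzero $\xi_i$ have equal length. Then $D(\xi\xi^T)$ is scalar on $X$, and by (3) so is $\Theta$, a contradiction.

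If a generic $qq^T$ is a multiple of $\xi\xi^T$, the $\xi_i$ are distinct and Lemma 3 applies. Otherwise $m=2$ and $qq^T=\mathrm{const}\cdot\xi\xi^T+\zeta\zeta^T$. Here $\zeta\in W$ is nonzero, $\zeta\zeta^T\in\mathcal G$, and the points $(\xi_i,\zeta_i)$ are distinct.

Statements (a) and (c) remain valid for the positive distances of $\xi$. No $\xi_i$ vanishes. Otherwise $w=0$, and the points would lie on two axes at different radii, against (a).

Let $T_\pm$ be the sets on which $\zeta$ is largest and smallest. The pairs between them form a union of colors, so $\xi$ is an eigenvector of their Laplacian.

If the eigenvalue is zero, $T_\pm$ are single particles $i_\pm$ with equal $\xi$. Multiplying $\zeta\zeta^T$ on both sides by this Laplacian shows that $(e_{i_+}-e_{i_-})(e_{i_+}-e_{i_-})^T\in\mathcal G$. The pairs joining $\{i_+,i_-\}$ to the rest then form a union of colors. Their Laplacian gives $2(\xi_j-\xi_{i_+})=\lambda\xi_j$ for all other $j$. This makes $\xi$ collinear, which it is not.

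The eigenvalue is therefore positive, and $T_+\cup T_-$ contains all particles. The eigenvalue $N$ is simple, while $\xi$ has rank two. So $\xi$ is centered on each of $T_\pm$, and the eigenvalue equals both $|T_+|$ and $|T_-|$. Call it $n$.

The pairs within $T_+$ or $T_-$ at a given $\xi$-distance form a union of colors. Lemma 3 thus applies to $T_+$ and $T_-$, with the same eigenvalues $\lambda_s$. Their squared radii satisfy $\rho_\pm\sum_s\lambda_s/s=(n-1)/2$, and are equal. ∎

We can now reduce setting (B) to setting (A). Decompose $W$ into the spaces $W_\alpha$ of zero-sum vectors supported on one shell, and the space $B$ of vectors constant on shells.

For generic $q$, the operator $D(qq^T)$ equals $\rho_\alpha$ on $W_\alpha$. On $B$ it has simple eigenvalues $\mu$, strictly between the $\rho_\alpha$, with eigenvectors $f^\mu_i=1/(\rho_i-\mu)$. So $\mathcal J$ contains the projectors $\pi_\alpha$ onto $W_\alpha$, the projector $\pi_B$ onto $B$, and the projectors onto the $f^\mu$.

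In fact $\mathrm{Sym}(B)\subset\mathcal J$. This is trivial if $\pi_Bq=0$ on $O$. Otherwise some $f^\mu(f^\mu)^T$ lies in $\mathcal G$. The pairs between the two shells $\alpha,\beta$ on which this $f^\mu$ is extreme then form a union of colors. The top eigenvector of their Laplacian is $1_\alpha/|\alpha|-1_\beta/|\beta|$, and it is orthogonal to none of the $f^\mu$. Its projector and those of the $f^\mu$ generate $\mathrm{Sym}(B)$.

Write $q=y+\bar q$ with $\bar q=\pi_Bq$. For $a\in\mathrm{Sym}(B)$, statement (2) makes $y_i\cdot(aq)_i$ constant on each shell. Its shell average is zero. As $a$ is arbitrary, $y_i\cdot\bar q_j=0$ for all $i,j$.

Independent shears extend this orthogonality to the momenta of the two parts. The kick by $\pi_B\Delta_c\pi_\beta+\pi_\beta\Delta_c\pi_B$ adds $\pi_B\Delta_c\pi_\beta q$ to the momentum of $\bar q$. The rows of this matrix are combinations of the $y_j$, yet orthogonal to all of them. So it vanishes.

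Regard $y$ and its momentum as a regular state of the particles in shells of size at least two. The numbers $|y_i|^2$ are constant on shells, and generically differ between shells because the $\pi_\alpha$ scale them independently. The numbers $|y_i-y_j|^2$ are constant on types. We have just shown that
$$E_\alpha y=\pi_\alpha q,\qquad E_\alpha\Delta_cE_\beta y=\pi_\alpha\Delta_c\pi_\beta q.$$
The proof of Lemma 1 therefore applies to $y$. Pairs from a given shell to a one-particle shell all have one color and cause no change. It follows that every one- or two-body force on $y$ is a kick from $\mathcal J$ supported on $\bigoplus W_\alpha$. Thus the orbit of this state in setting (A), with $\bar q$ and its momentum frozen, is tangent to $\Omega$.

By the preceding section, its symmetry group $\mathcal H'$ is transitive on these shells, and its kicks include $\mathcal S_{\mathcal H'}$. Extend each element of $\mathcal H'$ by the identity on the orthogonal complement of the $y_i$ and their momenta. This gives a symmetry of $z$.

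The $\mathcal H'$-invariant vectors in $W$ are exactly $B$. Any $a\in\mathcal S_{\mathcal H}$ is therefore the sum of an element of $\mathrm{Sym}(B)$ and an element of $\mathcal S_{\mathcal H'}$ supported on $\bigoplus W_\alpha$. Both kicks are tangent to $O$. The Proposition is proved.

## SYMMETRY AND ANGULAR MOMENTUM

Let $\mathcal K_{\mathcal H}$ be generated by the shears from $\mathcal S_{\mathcal H}$. Let $\Sigma$ be the set of states with given $\mathcal H$ and $J$, and let $z\in\Sigma$. By the Proposition, every orbit in $\Sigma$ contains a neighborhood of each of its points in the corresponding $\mathcal K_{\mathcal H}$-orbit. It remains to show that $\Sigma$ is a connected subset of one $\mathcal K_{\mathcal H}$-orbit. We use the symplectic description of Gram matrices familiar from $N$-body reduction [14].

Let $V\subset\mathbb R^3$ be the span of all $r_i$ and $p_i$. It is determined by $\mathcal H$, as the space fixed by the elements with trivial permutation. The state is an injective equivariant map $V\to W\oplus W$, and $J$ is the pull-back of the symplectic form.

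Let an irreducible representation $\nu$ occur $m_\nu\geq1$ times in $V$ and $n_\nu$ times in $W$. The group $\mathcal K_{\mathcal H}$ acts independently on the blocks belonging to different $\nu$.

If $\nu$ is of real type, its block of $z$ is an injective map $\mathbb R^{m_\nu}\to\mathbb R^{2n_\nu}$. The shears generate $Sp(2n_\nu,\mathbb R)$. By Witt's theorem this group is transitive on the injective maps with a given pull-back form.

Otherwise $\nu$ is a plane on which $\mathcal H$ acts by rotations. The block is a nonzero vector in $\mathbb C^{2n_\nu}$, and $J$ fixes its Hermitian norm, of signature $(n_\nu,n_\nu)$. The shears generate $SU(n_\nu,n_\nu)$. Witt's theorem gives transitivity of the unitary group. The determinant can be corrected on a non-null vector orthogonal to the given one, unless $n_\nu=1$ and the norm vanishes.

That exception does not occur. In it, a single $\mathcal H$-orbit of particles lies off the axis, and their transverse momenta are radial. The mirror through the axis and one of these particles would then be a further symmetry.

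Thus $\Sigma$ is obtained from $\mathcal K_{\mathcal H}z$ by deleting the states with additional symmetry. A permutation belongs to a symmetry exactly when it preserves the Gram matrix of all positions and momenta. This matrix lies on a coadjoint orbit $Z$ of $Sp(W\oplus W)$.

Let $\Pi$ be the permutation group of $\mathcal H$. The Gram map is a submersion of $\mathcal K_{\mathcal H}z$ onto an open subset of the fixed set $Z^\Pi$. Indeed, by averaging, the tangent spaces of $Z^\Pi$ are generated by the commutant of $\Pi$. On the relevant blocks this commutant differs from $\mathcal K_{\mathcal H}$ only by a center, which fixes the Gram matrix.

Fixed sets of finite symplectic actions are symplectic. An additional permutation therefore fixes a submanifold of even codimension. This codimension is positive by analyticity, since the Gram matrix of $z$ is not fixed. Deleting finitely many closed submanifolds of codimension at least two leaves a connected set. This proves Theorem 1. ∎

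## ADAPTED COORDINATES FOR A FIXED FORCE

Cartesian collective coordinates in the sense of [2] decouple exactly when they span a linear invariant subspace. For such subspaces, one short-range interaction is as restrictive as all interactions together.

**Theorem 2.** *In the center-of-mass frame, let $v\in C^1(0,\infty)$ be nonconstant, with $v'$ decaying faster than every power. Let $L$ be a linear space of configurations that contains a collision-free one. If the force at every collision-free point of $L$ lies in $L$, then $L$ is the fixed space of a subgroup of $O(3)\times S_N$.*

This covers Yukawa, Gaussian and finite-range forces, with or without a harmonic trap.

*Proof.* For collision-free $q\in L$, scaling gives $\sum_sv'(\tau s)\Delta_sq\in L$ for all $\tau>0$.

The functions $\tau\mapsto v'(\tau s)$ are linearly independent. Otherwise, solving a relation for its smallest $s$ would give $F(\tau)\le CF(\delta\tau)$, where $\delta>1$ and $F(\tau)=\sup_{s\ge\tau}|v'(s)|$. Iteration and rapid decay would force $F=0$. Hence each $\Delta_sq\in L$, and $L\times L$ is invariant for every polynomial $v$.

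Take $z=(q,p)$ generic in $L\times L$. By the block description above, the positions on its orbit span the fixed space of $\mathcal H(z)$. So this space lies in $L$.

Each permutation in $\mathcal H(z)$ preserves $r_i\cdot p_j$ identically on $L\times L$. It is therefore realized by one orthogonal map on all of $L$. If $q$ and $p$ together span the same subspace of $\mathbb R^3$ as all of $L$ does, then $\mathcal H(z)$ fixes $L$ pointwise, and we are done.

Otherwise $q$ spans a line, $(q,p)$ a plane, and $L$ the whole space. Then $L$ consists of rank-one matrices, so $L=\phi\otimes\mathbb R^3$ for a vector $\phi$ with distinct entries. This $\phi$ is an eigenvector of the Laplacian of its unique longest pair. Hence $N=2$, or $N=3$ with one particle at the center, and $L$ is the fixed space of the inversion. ∎

## ZICKENDRAHT'S COORDINATES AND THE COMPLETE LIST

Zickendraht [4] writes the positions in the center-of-mass frame as $r_i=\sum_kS_{ik}Y_k$. The collective vectors $Y_k$ are mutually orthogonal, and the columns $S_k$ of single-particle coordinates are orthonormal. The motion is purely collective when the $S_k$ can be kept constant; terms with $Y_k=0$ are omitted.

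**Theorem 3.** *The single-particle coordinates can be kept constant on an orbit of regular states in setting (B) if and only if $n_\nu=1$ for every irreducible representation $\nu$ in $V$. The shapes are exactly the following.*

*With or without a particle at the center:*

- *a segment, a rectangle, a rhombus, or a regular polygon;*
- *a regular solid, the cuboctahedron, or the icosidodecahedron;*
- *a right prism, antiprism or bipyramid over a regular polygon;*
- *a cuboid, four alternate vertices of a cuboid, or a right bipyramid over a rectangle or rhombus.*

*Without a central particle:*

- *an isosceles triangle;*
- *a right pyramid over a regular polygon or a rectangle;*
- *two perpendicular segments with a common perpendicular bisector.*

*Proof.* We have $qq^T=\sum_k|Y_k|^2S_kS_k^T$. Constant $S_k$ therefore make $\mathcal G$ commutative. By the Proposition, $\mathcal G$ is an ideal of $\mathcal S_{\mathcal H}$. It contains the full symmetric or Hermitian block of size $n_\nu$ for each $\nu$ in $V$. Hence $n_\nu=1$.

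Conversely, let all these $n_\nu$ equal one. The columns of $q$ then lie in a fixed space of dimension at most three, and $qq^T$ is scalar on each of its irreducible blocks. Any adapted orthonormal basis supplies constant $S_k$.

For the list, note that a nontrivial $\nu$ in $V$ is carried by exactly one orbit of particles. If $V$ contains the trivial representation, there are exactly two orbits. If it does not, a central particle may be added.

If $V$ is irreducible of dimension three, the noncentral particles form one orbit on rotation axes. This gives the seven polyhedra.

If $V$ contains an irreducible plane, one orbit lies off the axis and projects onto a regular polygon. Without an axial component it is that polygon. A trivial axial representation adds an apex. A nontrivial one is carried either by the same orbit, giving a prism or antiprism, or by an axial pair, giving a bipyramid. The antiprism over a segment is among the alternate vertices of a cuboid.

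Otherwise $\mathcal H$ acts by coordinate sign changes. The noncentral orbits are then axial points, pairs, rectangles, cuboids, or alternate vertices of cuboids. One, two or three distinct nontrivial characters, each carried once, give respectively:

- the segment;
- the rectangle or rhombus;
- the cuboid, its alternate vertices, or the two bipyramids.

The trivial character together with one other gives the isosceles triangle. Together with two others it gives the rectangular pyramid or the two segments.

Each listed family satisfies the criterion for its full symmetry group. ∎

The rectangle, prism and bipyramid of [2] appear in this list. In the $D_4$ shear mode of [2] the planar representation occurs twice, which explains why no constant single-particle coordinates exist there.

## A SIMPLE COUNTEREXAMPLE

Theorems 1 and 2 both fail in four dimensions. Identify $\mathbb R^4$ with the quaternions, and label eight particles by $g\in Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. Put $r_g=ga$ and $p_g=gb$. All squared distances are $2|a|^2$ or $4|a|^2$, and all forces are radial. So $a$ moves in a central field, and $a\wedge b$ is conserved for every interaction.

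Choose $b=\beta a$, where $\beta=\beta_1i+\beta_2j+\beta_3k$ has distinct positive coefficients. A symmetry that fixes particle $1$ permutes $\pm ia,\pm ja,\pm ka$ and fixes $b$. It must be the identity, so $\mathcal H=Q_8$.

Left multiplication by unit quaternions rotates one three-dimensional half of $\Lambda^2\mathbb R^4$ and fixes the other. The total angular momentum $\sum_g ga\wedge gb$ retains only the fixed half. Multiply $a$ and $b$ on the left by a unit quaternion near $1$ that does not commute with $\beta$. This preserves $\mathcal H$ and $J$ but changes $a\wedge b$, so the two states lie on different orbits.

Moreover, restricting $a$ to the plane spanned by its initial value and $b$ gives a two-dimensional linear invariant manifold. The fixed space of its symmetry group has dimension four.

The other hypotheses are needed as well. If two of four particles coincide in position and momentum, Lagrange's equilateral triangle released from rest keeps its shape for every pair force, although symmetry only requires it to stay isosceles. For Newtonian forces, the collinear central configuration of four equal masses spans an invariant line inside a two-dimensional symmetry manifold. Theorem 2 therefore does not extend to power laws.

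## SUMMARY

For regular states in up to three dimensions, symmetry and angular momentum account for all invariant sets common to central pair interactions. This holds with or without a mean field, and the bound on the dimension is sharp. For any one short-range force, the symmetry construction gives all exactly decoupled Cartesian collective coordinates. Those interaction-independent motions that involve only the inertia ellipsoid are characterized by a multiplicity-one condition and form an explicit list.

These results are classical. They do not address the transverse stability of the manifolds or their quantum revivals, both of which depend on the particular Hamiltonian.
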